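\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs,times}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eul}{\mathsf{e}}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\Bin}{\mathsf{Bin}}
\DeclareMathOperator{\supp}{supp}

\title{Optimal Monotone Contention Resolution for Bipartite Matchings\\ via Subsampling Alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monotone contention resolution schemes are a general way to round fractional solutions in submodular maximization. Bruggmann and Zenklusen determined the best balancedness that such a scheme can have for bipartite matchings. Their optimal scheme subsamples the edges and then gives each survivor a random multiplicity, which simulates splitting it into infinitely many copies.

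We give a simpler proof of their theorem by showing that the multiplicities are unnecessary. It suffices to delete each edge $e$ with probability $x_e/2$ and to select each remaining edge with probability one over the larger degree of its endpoints. The analysis consists of the inequality $s-s^2/2\le 1-\eul^{-s}$ and the sign of one derivative. It gives the exact optimal constant for every scaling $b\in[0,1]$ of the matching polytope, and it allows parallel edges.
\end{abstract}

\section{Introduction}

A common approach to maximizing a submodular function under constraints is to solve a continuous relaxation and round its solution. Rounding the coordinates independently preserves the objective in expectation but violates the constraints. Contention resolution schemes (CR schemes), introduced by Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ}, repair the rounded set by removing elements. For bipartite matchings, Bruggmann and Zenklusen~\cite{BZ} found an optimal monotone scheme. The purpose of this paper is to obtain their theorem with a simpler scheme and a shorter analysis.

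\subsection{Contention resolution schemes}

Let $G=(V,E)$ be a bipartite graph, possibly with parallel edges. We write $\delta(v)$ for the set of edges at a vertex $v$, and $P_G$ for the convex hull of the characteristic vectors of matchings in $G$. For $x\in[0,1]^E$, the random set $R(x)$ contains each edge $e$ independently with probability $x_e$.

\begin{definition}[\cite{CVZ}]
Let $b,c\in[0,1]$. Consider a randomized procedure $\pi$ that maps each $x\in bP_G$ and $A\subseteq\supp(x)$ to a matching $\pi_x(A)\subseteq A$. It is a \emph{$(b,c)$-balanced CR scheme} if, for all such $x$,
\[
\Pr[e\in\pi_x(R(x))]\ge c\,x_e\qquad\forall e\in E,
\]
and it is \emph{monotone} if, for all such $x$,
\[
\Pr[e\in\pi_x(A)]\ge\Pr[e\in\pi_x(B)]\qquad\forall e\in A\subseteq B\subseteq\supp(x).
\]
\end{definition}

A scheme \emph{for the bipartite matching polytope} has to work on every bipartite graph. Monotonicity is the property that turns balancedness into an approximation guarantee for submodular objectives, and it allows schemes for different constraints to be combined~\cite{CVZ}.

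\subsection{Prior results on bipartite matchings}

The relevant constant is
\[
\beta(t)\coloneqq\E\bigg[\frac{1}{1+\max\{X,Y\}}\bigg],\qquad X,Y\sim\Pois(t)\text{ independent}.
\]
Combining two matroid schemes from~\cite{CVZ} gives a monotone scheme of balancedness $(1-1/\eul)^2$ for $b=1$. Guruganesh and Lee~\cite{GL} improved the constant to $0.4481$ by a duality argument that does not address monotonicity. They also proved a bound of $0.476$ on the unweighted correlation gap. Bruggmann and Zenklusen~\cite{BZ} then showed that the optimum for monotone schemes is exactly $\beta(b)$. We know of no other proof of this result. Nuti and Vondr\'ak~\cite{NV} later showed that non-monotone schemes can do better; see Table~\ref{tab:prior}.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Reference & Balancedness for $b=1$ & Monotone\\
\midrule
Chekuri, Vondr\'ak, and Zenklusen~\cite{CVZ} & $0.3995$ & yes\\
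Guruganesh and Lee~\cite{GL} & $0.4481$ & made so in~\cite{BZ}\\
Bruggmann and Zenklusen~\cite{BZ} & $\beta(1)\approx0.4762$ & yes\\
Nuti and Vondr\'ak~\cite{NV} & $0.509$ & no\\
\bottomrule
\end{tabular}
\caption{Some earlier CR schemes for bipartite matchings.}\label{tab:prior}
\end{table}

\subsection{Our results}

We give a new proof of the main theorem of~\cite{BZ}.

\begin{theorem}[{\cite[Theorem~5]{BZ}}]\label{thm:main}
For every $b\in[0,1]$, the bipartite matching polytope admits a monotone $(b,\beta(b))$-balanced CR scheme.
\end{theorem}

Our scheme runs in polynomial time and does not depend on $b$. The matching upper bound already has a short proof in~\cite{BZ}. We include a version of that proof so that the whole result can be checked here.

\begin{theorem}[{\cite[Theorem~7]{BZ}}]\label{thm:opt}
If $b,c\in[0,1]$ and the bipartite matching polytope admits a monotone $(b,c)$-balanced CR scheme, then $c\le\beta(b)$.
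\end{theorem}

\subsection{Organization of the paper}

Section~\ref{sec:tech} explains what is removed from the original proof and where our ingredients come from. Section~\ref{sec:proof} proves both theorems.

\section{Our techniques}\label{sec:tech}

Like~\cite{BZ}, we specify a random matching by its marginals. This relies on the classical description
\begin{equation}\label{eq:polytope}
P_G=\big\{y\in\mathbb{R}^E_{\ge0}\;\big|\;y(\delta(v))\le1\ \ \forall v\in V\big\}
\end{equation}
for bipartite $G$~\cite[Chapter~18]{Sch03}. A point $y\in P_G$ can be written as a convex combination of matchings in polynomial time~\cite[Corollary~14.1g]{Sch98}, so we can sample a matching within $\supp(y)$ that contains each edge $e$ with probability $y_e$. Apart from elementary probability, these are the only facts we use without proof.

For $S\subseteq E$, define $y^S$ to be zero outside $S$ and
\begin{equation}\label{eq:rule}
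y^S_e\coloneqq\frac{1}{\max\{|S\cap\delta(u)|,\,|S\cap\delta(v)|\}}\qquad\forall e=\{u,v\}\in S.
\end{equation}
If a vertex meets $d$ edges of $S$, each of them receives at most $1/d$. Hence $y^S\in P_G$ by~\eqref{eq:polytope}. This rule is from~\cite{BZ} and appears in dual form in~\cite{GL}. Applied directly to $R(x)$ it is only $0.4481$-balanced, because an edge of large $x$-value harms its neighbors more than many light edges of the same total value do.

\paragraph{The original proof.}
To remove heavy edges, Bruggmann and Zenklusen simulate splitting them. They subsample the edges, draw for each survivor a multiplicity from a Poisson distribution conditioned to be positive, and apply a weighted form of~\eqref{eq:rule}. The analysis then has three steps. First, the multiplicities are identified with unconditioned Poisson variables. Second, the multiplicity of $e$ occurs in both the numerator and the denominator of its marginal, and this ratio is handled by a limit of Bernoulli sums. Third, the copies of $e$ compete with each other at both endpoints, and a stochastic dominance lemma decouples the two ends. The Poisson size-bias identity would shorten the second step, but the other two would remain, even for simple graphs.

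\paragraph{The new proof.}
We subsample and apply~\eqref{eq:rule} as it stands. Then no edge competes with itself, and the three steps above do not arise. Keeping $e$ with probability $1-x_e/2$ gives it balancedness at least
\[
\Big(1-\frac{x_e}{2}\Big)\cdot\beta(b-x_e),
\]
because its competitors have total value at most $b-x_e$ at each endpoint. The first factor is what $e$ loses by being heavy, and the second reflects what it gains. The gain always covers the loss, since $(1+t)\beta(t)$ is non-increasing on $[0,1]$.

The individual devices have precedents. Subsampling an edge down to the probability $1-\eul^{-x_e}$ goes back to Feldman, Naor, and Schwartz~\cite{FNS}. Brubach, Grammel, Ma, MacRury, and Srinivasan~\cite{BGMMS} use the factor $1-x_e/2$, with the same trade of loss against gain, for random-order schemes. Dughmi, Livanos, and Nuti~\cite{DLN} argue similarly for selecting a single item. For their unweighted bound, Guruganesh and Lee~\cite{GL} redistribute the surplus of heavy edges and check numerically that $\beta(1-s)-s/3\ge0.476$. What we add is Lemma~\ref{lem:beta} below and its consequence that subsampling alone makes~\eqref{eq:rule} exactly optimal for every $b$.

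\section{An optimal monotone scheme without multiplicities}\label{sec:proof}

\subsection{Developing the scheme}

Algorithm~\ref{alg:scheme} states the scheme.

\begin{algorithm}[ht]
\caption{Contention resolution by subsampling}\label{alg:scheme}
\KwIn{$x\in P_G$ and $A\subseteq\supp(x)$.}
\KwOut{A matching $\pi_x(A)\subseteq A$.}
Let $T$ contain each edge $e\in E$ independently with probability $1-x_e/2$\;
Return a random matching with marginals $y^{A\cap T}$, as defined in~\eqref{eq:rule}\;
\end{algorithm}

The analysis needs one property of $\beta$. We will use that every random variable $Z$ with values in $\mathbb{Z}_{\ge0}$ satisfies
\begin{equation}\label{eq:telescope}
\E\bigg[\frac1{1+Z}\bigg]=\sum_{k\ge0}\frac{\Pr[Z\le k]}{(k+1)(k+2)},
\end{equation}
because $\sum_{k\ge Z}\frac{1}{(k+1)(k+2)}$ telescopes to $\frac1{1+Z}$.

\begin{lemma}\label{lem:beta}
The function $(1+t)\beta(t)$ is non-increasing on $[0,1]$.
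\end{lemma}

\begin{proof}
Let $p_k\coloneqq\eul^{-t}t^k/k!$ and $F_k\coloneqq p_0+\dots+p_k$, so that $\frac{d}{dt}F_k=-p_k$. By~\eqref{eq:telescope},
\[
\beta(t)=\sum_{k\ge0}\frac{F_k^2}{(k+1)(k+2)},
\qquad\text{and hence}\qquad
-\beta'(t)=\sum_{k\ge0}\frac{2p_kF_k}{(k+1)(k+2)},
\]
as both series converge uniformly. On the other hand, splitting the definition of $\beta$ into the cases $X=Y$ and $X\ne Y$ gives
\[
\beta(t)=\sum_{k\ge0}\frac{p_k^2}{k+1}+\sum_{k\ge0}\frac{2p_{k+1}F_k}{k+2}.
\]
The second sum equals $-t\beta'(t)$, because $p_{k+1}=tp_k/(k+1)$. The first sum is at most $-\beta'(t)$ term by term, because $t\le1$ gives $p_0\ge p_1\ge\cdots$ and therefore $2F_k\ge2(k+1)p_k\ge(k+2)p_k$. Thus $\beta(t)+(1+t)\beta'(t)\le0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Algorithm~\ref{alg:scheme} returns a matching within $A$, since $y^{A\cap T}$ lies in $P_G$ and vanishes outside $A$. It is monotone, since for every outcome of $T$ and all $e\in A\subseteq B$, the definition~\eqref{eq:rule} gives $y_e^{A\cap T}\ge y_e^{B\cap T}$.

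For the balancedness, fix $x\in bP_G$ and $e=\{u,v\}\in E$. The set $S\coloneqq R(x)\cap T$ contains each edge $g$ independently with probability
\[
x_g-x_g^2/2\;\le\;1-\eul^{-x_g}\;=\;\Pr[\Pois(x_g)\ge1].
\]
So the indicator of $g\in S$ is stochastically at most $\Pois(x_g)$. For $w\in\{u,v\}$, let $D_w$ be the number of edges of $S\setminus\{e\}$ at $w$. Sums of independent Poisson variables are Poisson, and $x(\delta(w)\setminus\{e\})\le b-x_e$. Hence $D_w$ is stochastically at most $\Pois(b-x_e)$. If $e$ has no parallel edge, then $D_u$ and $D_v$ are independent, and so
\begin{equation}\label{eq:neighbors}
\E\bigg[\frac1{1+\max\{D_u,D_v\}}\bigg]\ge\beta(b-x_e).
\end{equation}
We check below that~\eqref{eq:neighbors} also holds with parallel edges. As the event $e\in S$ is independent of $(D_u,D_v)$, we obtain
\[
\Pr[e\in\pi_x(R(x))]=\E\big[y^S_e\big]
\;\ge\;x_e\Big(1-\frac{x_e}2\Big)\beta(b-x_e)
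\;\ge\;x_e\,\frac{1+b-x_e}{1+b}\,\beta(b-x_e)
\;\ge\;x_e\,\beta(b).
\]
The three inequalities use~\eqref{eq:neighbors}, $b\le1$, and Lemma~\ref{lem:beta}, respectively.

Finally, suppose that $e$ has parallel edges, and let $N$ count those in $S\setminus\{e\}$. The variables $N$, $D_u-N$, and $D_v-N$ are independent. Fix $k\ge0$ and set $f_w(j)\coloneqq\Pr[D_w-N\le k-j]$, which is non-increasing in $j$. Then
\[
\Pr[\max\{D_u,D_v\}\le k]=\E[f_u(N)f_v(N)]\ge\E[f_u(N)]\,\E[f_v(N)]=\Pr[D_u\le k]\Pr[D_v\le k].
\]
This is Chebyshev's sum inequality, obtained by taking expectations in $(f_u(N)-f_u(N'))(f_v(N)-f_v(N'))\ge0$ for an independent copy $N'$ of $N$. The right-hand side is at least $\Pr[\Pois(b-x_e)\le k]^2$, so~\eqref{eq:neighbors} follows from~\eqref{eq:telescope}.
\end{proof}

Algorithm~\ref{alg:scheme} uses $x$ only to draw $T$. It can therefore be run without knowing $x$, given one independent sample $R'$ of $R(x)$: obtain $T$ from $E$ by deleting each edge of $R'$ with probability $1/2$. The single-item scheme in~\cite{DLN} uses a sample in the same way.

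\subsection{Optimality}

The instance and the idea of restricting to a star are those of~\cite{BZ}. The only change is that we follow a random edge instead of symmetrizing the scheme.

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
As $\beta(0)=1$, we may assume $b>0$. Let $\pi$ be a monotone $(b,c)$-balanced scheme, let $G=K_{n,n}$, and let $x_g=b/n$ for all edges $g$. For fixed $g\in B\subseteq E$, write $z(g,B)\coloneqq\Pr[g\in\pi_x(B)]$.

Choose an edge $e$ uniformly at random and independently of $R(x)$. Let $u$ be its left and $v$ its right endpoint, and set
\[
A\coloneqq R(x)\cup\{e\},\qquad A_u\coloneqq A\cap\delta(u),\qquad A_v\coloneqq A\cap\delta(v).
\]
Given $e$, the set $A$ is distributed as $R(x)$ conditioned on containing $e$. Hence $c\le\E[z(e,A)]$, and $|A_u|-1$ and $|A_v|-1$ are independent $\Bin(n-1,b/n)$ variables.

For a set $B$ of edges at a left vertex and $g\in B$, the probability of the event $\{e=g,\ A_u=B,\ |A_v|=j\}$ depends only on $|B|$ and $j$. So, given $u$, $A_u$, and $|A_v|$, the edge $e$ is uniform in $A_u$. By monotonicity, and because a matching has at most one edge in $A_u$,
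\[
\E\big[z(e,A)\;\big|\;u,A_u,|A_v|\big]\le\frac1{|A_u|}\sum_{g\in A_u}z(g,A_u)\le\frac1{|A_u|}.
\]
Thus the expectation of $z(e,A)$ given only $|A_u|$ and $|A_v|$ is at most $1/|A_u|$. By the same argument at $v$, it is also at most $1/|A_v|$. Therefore
\[
c\le\E\bigg[\frac1{\max\{|A_u|,|A_v|\}}\bigg].
\]
As $n\to\infty$, the distribution $\Bin(n-1,b/n)$ converges to $\Pois(b)$. The integrand is bounded, so the right-hand side converges to $\beta(b)$.
\end{proof}

\section{Conclusion}

The optimal monotone balancedness $\beta(b)$ for bipartite matchings is attained by one biased coin per edge followed by the degree rule~\eqref{eq:rule}. Heavy edges need not be split, because the reduced competition they face pays for their subsampling. We have not treated the further results of~\cite{BZ} on non-bipartite graphs. Our proof uses bipartiteness only to conclude $y^S\in P_G$ from the degree constraints, and that step fails already for a triangle.

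\end{document}
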